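\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Fq}{\mathbb{F}_q}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Hilbert cubes of squares in function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a field whose characteristic is not $2$ or $3$. We show that a Hilbert cube of distinct non-zero squares in $k(t)$ has dimension bounded by an absolute constant, unless all its elements are constant multiples of one another. This proves the function field form of a conjecture of Solymosi. As a consequence there is an absolute $c>0$ such that $|A+A|\gg_q|A|^{1+c}$ for every finite set $A$ of squares in $\Fq[t]$, with $q$ coprime to $6$, whatever the degrees of its elements. The same results hold for higher powers.
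\end{abstract}
\maketitle

\section{Introduction}

Let $a,h_1,\ldots,h_d$ be elements of an abelian group. The set
\[Q(a;h_1,\ldots,h_d)=\Big\{a+\sum_{i\in I}h_i: I\subset\{1,\ldots,d\}\Big\}\]
is called a \emph{Hilbert cube} of dimension $d$, with generators $h_i$. We always require the $2^d$ sums to be distinct.

The squares are believed to have very little additive structure. Brown, Erd\H{o}s and Freedman \cite{BEF} asked whether the integer squares contain cubes of arbitrarily large dimension, and Solymosi \cite{So} conjectured that they do not. For the squares up to $N$, Hegyv\'ari and S\'ark\"ozy \cite{HS} bounded the dimension by $O((\log N)^{1/3})$, and Dietmann and Elsholtz \cite{DE} improved this to $O(\log\log N)$. Recent work on cubes in arithmetic sets can be found in \cite{CMY,DER}. In the other direction, Bremner, Elsholtz and Ulas \cite{BEU} have found infinitely many cubes of dimension $3$.

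Solymosi showed that his conjecture would give
\begin{equation}\label{eq:growth}
|A+A|\gg|A|^{1+c}
\end{equation}
for some $c>0$ and all finite sets $A$ of squares. Conjectures of Chang \cite{Ch} and Ruzsa predict that any $c<1$ will do, but no positive value is known, and the question appears in Green's list of open problems \cite{Gr}. Cilleruelo and Granville \cite{CG} survey these problems. They also derive Solymosi's conjecture from the Bombieri--Lang conjecture, through the uniform bound for rational points on curves of Caporaso, Harris and Mazur \cite{CHM}.

That route is closed over $\Fq(t)$. The bound of Buium and Voloch \cite{BV} for the number of rational points depends on the Mordell--Weil rank, and Concei\c{c}\~ao, Ulmer and Voloch \cite{CUV} showed that no uniform bound exists, even for smooth non-isotrivial curves. The closest positive results over function fields concern either powers with a large exponent, as in the work of Croot and Hart \cite{CH} on sumsets in $\mathbb{C}[t]$, or special one-parameter sequences of squares, as in the work of Vojta \cite{Vo} and Shlapentokh and Vidaux \cite{SV} on B\"uchi's problem. As far as we are aware, neither Solymosi's conjecture nor \eqref{eq:growth} has been established for polynomials.

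We prove both, with no dependence on degrees.

\begin{theorem}\label{thm:cubes}
There is an absolute constant $d_0$ with the following property. Let $k$ be a field whose characteristic is not $2$ or $3$, and let $m\geq2$ be an integer which is non-zero in $k$. If $Q$ is a Hilbert cube of dimension at least $d_0$ consisting of non-zero $m$th powers in $k(t)$, then $x/y\in k$ for all $x,y\in Q$.
\end{theorem}

Write $E(A)$ for the number of solutions to $a_1+a_2=a_3+a_4$ in $A$.

\begin{theorem}\label{thm:sums}
There is an absolute constant $c>0$ with the following property. Let $k$ and $m$ be as above, and let $A$ be a finite set of non-zero $m$th powers in $k(t)$ with at most $M$ elements in any set of the form $k\cdot f$. Then
\[|A+A|\gg M^{-c}|A|^{1+c}\qquad\text{and}\qquad E(A)\ll M^c|A|^{3-c},\]
with absolute implied constants.
\end{theorem}

Over a finite field a set $k\cdot f$ has at most $q$ elements, so we obtain the following.

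\begin{corollary}
Let $q$ be a prime power coprime to $6$. A Hilbert cube of non-zero squares in $\Fq(t)$ has dimension at most $\max(d_0,\log_2q)$. Every finite set $A$ of squares in $\Fq(t)$ satisfies $|A+A|\gg_q|A|^{1+c}$. In particular a coset of an additive subgroup of order $N$ contains $O_q(N^{1/(1+c)})$ squares.
\end{corollary}

The exception in Theorem~\ref{thm:cubes} is needed, since every element of $\mathbb{C}\cdot f^2$ is a square. In characteristic $2$ the squares form a subfield and the theorem is false. Characteristic $3$ is excluded because we use a progression of five distinct terms, and we leave that case open. The value of $c$ given by the proof is very small.

We do not prove the conjecture for the integers. The case $k=\mathbb{Q}$ does show, however, that a parametric family of cubes of squares of dimension $d_0$ can only be a rescaling of a single cube. This holds for any number of parameters, as one sees by restricting to a generic line.

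The proof uses the Wronskian argument of Stothers \cite{St} and Mason \cite{Ma}, applied to progressions whose terms need not be squares but which resemble squares on average. The comparison is made by counting the points of the cube in nested non-archimedean balls, a technique used for sums and products in function fields by Bloom and Jones \cite{BJ}. Here we work at all places at once. We also use the device of Ellenberg, Solymosi and Zahl \cite{ESZ} for bounding tangencies, which is to interpolate in the values of a function and its derivative.

The next section puts a cube into a standard form and describes the rest of the argument.

\section{Reduced cubes}\label{sec:reduced}

To prove Theorem~\ref{thm:cubes} we may assume that $k$ is algebraically closed. Put $K=k(t)$ and let $p$ be the characteristic. When $p=0$ the statement $p\mid n$ means $n=0$. For $v\in k\cup\{\infty\}$ we write $\ord_v$ for the order of vanishing at $v$, so that $\sum_v\ord_vf=0$ for $f\neq0$.

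Fix a small absolute constant $\epsilon>0$, to be chosen at the end, and put $\delta=2\lceil1/\epsilon\rceil$. Let $d_1$ be sufficiently large in terms of $\epsilon$. Implied constants are absolute unless they carry a subscript.

The \emph{jet} of $y\in K$ is $J(y)=(y,y')$. The map $J$ is additive and injective. A \emph{curve} is the zero set in $\overline{K}^2$ of a non-constant polynomial. A \emph{face} of a cube is obtained by fixing, for some of the generators, whether or not they occur in the sum. Say that a cube $Q$ of dimension $d$ is
\begin{itemize}
\item \emph{confined} if $J(Q)$ lies on an irreducible curve of degree at most $\delta$ which is not a line through the origin;
\item \emph{scattered} if, for every face $Q'$ of dimension at least $d/3$, every curve of degree at most $\delta$ contains at most $\epsilon|Q'|$ points of $J(Q')$.
\end{itemize}
Say that $Q$ is \emph{reduced}, of degree $D$, if
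\begin{itemize}
\item its elements are non-zero polynomials with no common zero, and all their zeros have multiplicity divisible by $m$;
\item each generator $h_i$, and each non-zero $x+jh_i$ with $x\in Q$ and $0\leq j\leq4$, has degree exactly $D$.
\end{itemize}

We need the following theorem of Erd\H{o}s \cite{Er}. Given $r\geq1$ and $\gamma>0$, if the finite sets $X_1,\ldots,X_r$ are large enough, then every subset of $X_1\times\cdots\times X_r$ of density at least $\gamma$ contains a product of $r$ sets of size two.

\begin{lemma}\label{lem:select}
Let $d_0$ be sufficiently large in terms of $\epsilon$ and $d_1$. If Theorem~\ref{thm:cubes} fails for this $d_0$, then there is a reduced cube of dimension at least $d_1$ which is confined or scattered.
\end{lemma}

\begin{proof}
Let $Q=Q(a;h_1,\ldots,h_d)$ be a counterexample. All the operations below preserve the property that the elements are non-zero and that $m\mid\ord_v(x/y)$ for all $v$ and all $x,y$ in the cube.

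Divide by an element, so that $1\in Q$. Some element is then non-constant. If every element has derivative zero then $p>0$ and $Q\subset K^p$, and we replace $Q$ by the cube of $p$th roots. This is allowed because $p\nmid m$, and it can happen only finitely often. So we may assume that $J(Q)$ contains $(1,0)$ and a vector with non-zero second coordinate.

If the $J(h_i)$ are all parallel then $J(Q)$ lies on a line, which cannot pass through the origin, and $Q$ is confined. Otherwise suppose that $J(h_1)$ and $J(h_2)$ are independent over $K$, and consider $Q_1=Q(a;h_3,\ldots,h_d)$. If $Q_1$ is scattered we keep it. If not, some irreducible curve $Z$ of degree at most $\delta$ contains the jets of a proportion at least $\epsilon/\delta$ of a face of $Q_1$ of dimension at least $(d-2)/3$. Split the generators of this face into $d_1$ nearly equal blocks, and let $X_i$ be the set of subset sums of the $i$th block. Erd\H{o}s's theorem gives a cube $Q_2\subset Q_1$ of dimension $d_1$ with $J(Q_2)\subset Z$. If $Z$ is not a line through the origin then $Q_2$ is confined. If it is, then one of $J(h_1),J(h_2)$ lies off $Z$, so one of the cubes $Q_2+h_1,Q_2+h_2\subset Q$ is confined.

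It remains to reduce the cube we have found. Make a M\"obius change of the variable $t$ so that none of the finitely many non-zero functions $h_i$ and $x+jh_i$ has a zero or pole at $\infty$. Then multiply the cube by a rational function whose order at each $v\in k$ is $-\min_x\ord_vx$. The result is reduced. Both steps change the jets by an invertible linear map, so the cube remains confined or scattered.
\end{proof}

From now on $Q=Q(a;h_1,\ldots,h_d)$ is a reduced cube of degree $D$ and dimension $d\geq d_1$ which is confined or scattered. Our aim is a contradiction. In all probabilities and expectations, $x$ is uniform in $Q$ and $h$ is uniform among the generators, independently of $x$. The equation $x'h=xh'$ says that $J(x)$ lies on the line spanned by $J(h)$. This has probability at most $\delta2^{-d}$ if $Q$ is confined, by B\'ezout's theorem, and at most $\epsilon$ if $Q$ is scattered. Hence
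\begin{equation}\label{eq:wronskian}
\Prob(x'h=xh')\leq\epsilon.
\end{equation}
In particular $D\geq1$.

For a non-zero polynomial $y$ define
\[N(y;h)=\#\{v\in k:\ \ord_vy-\ord_vh\text{ is positive and not divisible by }p\},\]
and put $N(0;h)=0$. The next lemma is the standard argument against five squares in progression.

\begin{lemma}\label{lem:mason}
Let $x\in Q$, let $h$ be a generator, and put $H=D-\deg\gcd(x,h)$. Then $N(x;h)\leq H/2$. If $x'h\neq xh'$ then
\[\sum_{j=0}^4N(x+jh;h)\geq3H.\]
\end{lemma}

\begin{proof}
Let $g=\gcd(x,h)$, $f=h/g$ and $y_j=(x+jh)/g$. If $y_j\neq0$ then it has degree $H$, and its zeros are the points where $\ord_v(x+jh)-\ord_vh$ is positive, with that multiplicity.

One of $x\pm h$ lies in $Q$. At a zero of $y_0$ we have $\ord_vh=\ord_v(x\pm h)$, which is divisible by $m$. So every zero of $y_0$ has multiplicity at least $m\geq2$, which gives the first claim.

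For the second, the polynomial $W=y_j'f-y_jf'$ does not depend on $j$, is non-zero, and has degree at most $2H$. The $y_j$ are non-zero, and are pairwise coprime because $0,\ldots,4$ are distinct in $k$. At a zero of $y_j$ of multiplicity $n$ we have $\ord_vW\geq n-1$, and $\ord_vW\geq n$ if $p\mid n$. Therefore $\sum_j(H-N(x+jh;h))\leq2H$.
\end{proof}

If $N(x+jh;h)$ had the same mean for every $j$, the two halves of this lemma would conflict. The obstacle is that $x+jh$ is usually not in the cube, so nothing is known directly about its zeros.

Section~\ref{sec:shift} shows that no fixed subgroup can distinguish $x$ from $x+jh$. This controls the zeros in any set of $O_\epsilon(D)$ places. Up to $2^dD$ places are involved, however, and the others need a different treatment. In Section~\ref{sec:scattered} we show that for a scattered cube they hardly contribute.

That argument is not available for a confined cube, and in positive characteristic large additive groups can have all their jets on a curve of low degree which is not a line. For example, the polynomials $y=\sum_{i<n}(ct)^{p^i}$ with $c\in\mathbb{F}_{p^n}$ all satisfy $y^p-y=(t^{p^n}-t)y'$. In Section~\ref{sec:confined} we parametrise the curve, and use the product formula to express the number of remaining zeros in terms of the controlled places. Section~\ref{sec:zeros} completes the proofs.

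\section{Shifting a cube}\label{sec:shift}

Let $\Lambda$ be the additive group generated by $Q$. Its elements are polynomials of degree at most $D$.

\begin{lemma}\label{lem:shift}
For every subgroup $G\leq\Lambda$ and $0\leq j\leq4$,
\[\frac1d\sum_{i=1}^d\big|\Prob(x+jh_i\in G)-\Prob(x\in G)\big|\leq\frac5{\sqrt d}.\]
\end{lemma}

\begin{proof}
We have $1_G(y)=\int\chi(y)\,d\chi$, where the integral is with respect to Haar probability measure on the compact dual group of $\Lambda/G$. It therefore suffices to bound
\[|\E\chi(x)|\cdot\frac1d\sum_i|\chi(h_i)^j-1|\]
for each $\chi$. Put $\lambda^2=\sum_i|\chi(h_i)-1|^2$. Then
\[|\E\chi(x)|=\prod_i\frac{|1+\chi(h_i)|}2=\prod_i\Big(1-\frac{|\chi(h_i)-1|^2}4\Big)^{1/2}\leq e^{-\lambda^2/8}.\]
The second factor is at most $4\lambda/\sqrt d$ by the Cauchy--Schwarz inequality, and $4\lambda e^{-\lambda^2/8}\leq5$.
\end{proof}

By a \emph{test function} of weight at most $R$ we mean a function on $\Lambda$ of the form $\Psi(y)=c+\sum_Gc_G1_G(y)$, where the sum is over finitely many subgroups, $|c_G|\leq R_G$ and $\sum_GR_G\leq R$. The real coefficients $c_G$ may depend on $h$, but the subgroups and the bounds $R_G$ may not. Lemma~\ref{lem:shift} gives
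\begin{equation}\label{eq:test}
\big|\E\Psi(x+jh)-\E\Psi(x)\big|\leq5R/\sqrt d\qquad(0\leq j\leq4).
\end{equation}
If $R=O_\epsilon(D)$, the right-hand side is at most $\epsilon D$ by the choice of $d_1$.

The main examples of subgroups are the \emph{balls}
\[B_{v,n}=\{y\in\Lambda:\ord_vy\geq n\}\qquad(v\in k,\ n\geq1).\]
We treat balls with different indices as different. A non-zero $y$ lies in exactly $\deg y$ balls, so with $\nu(B)=\Prob(x\in B)$ we have
\begin{equation}\label{eq:mass}
\sum_B\nu(B)=D.
\end{equation}
For a finite set $S\subset k$, put
\[N_S(y)=\#\{v\in k\setminus S:\ p\nmid\ord_vy\}\]
for $y\neq0$, and $N_S(0)=0$. The next two sections compare $N_S(x+jh)$ with $N_S(x)$ for a suitable $S$.

\section{Scattered cubes}\label{sec:scattered}

Put $s=\delta^2/4$ and $\eta=s^{-3}$. Call a ball \emph{light} if $\nu(B)<\eta$ and \emph{heavy} otherwise. By \eqref{eq:mass} there are at most $D/\eta$ heavy balls.

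We use the small-set expansion theorem for the discrete cube \cite[Section 9.5]{OD} in the following form. Let $\omega$ be uniform in $\{0,1\}^d$, and obtain $\tilde\omega$ by resampling each coordinate independently with probability $1/2$. Then for any set $T$ of density $\alpha$, the probability that $\omega$ and $\tilde\omega$ both lie in $T$ is at most $\alpha^{4/3}$.

\begin{lemma}\label{lem:light}
If $Q$ is scattered then $\sum_{B\text{ light}}\nu(B)\leq36\epsilon D$.
\end{lemma}

\begin{proof}
Choose $I\subset\{1,\ldots,d\}$ uniformly at random. Let $z$ be uniform in the face $Q(a;(h_i)_{i\in I})$, and let $y_1,\ldots,y_s$ be uniform subset sums of the remaining generators, all independent given $I$. Each $x_r=z+y_r$ is uniform in $Q$. We estimate the mean of
\[L=\deg\operatorname{lcm}(x_1,\ldots,x_s),\]
which is the number of balls containing at least one $x_r$.

Any two of the $x_r$ are correlated as in the small-set expansion theorem. By inclusion--exclusion and the choice of $\eta$,
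\begin{equation}\label{eq:lower}
\E L\geq\sum_{B\text{ light}}\Big(s\nu(B)-\frac{s^2}2\nu(B)^{4/3}\Big)\geq\frac s2\sum_{B\text{ light}}\nu(B).
\end{equation}

For an upper bound, fix $I$ and the $y_r$. We seek a non-zero $F(X,Y)$ of degree at most $\delta$, with coefficients in $k[t]$ of degree at most $\delta D$, which vanishes at each $-J(y_r)$. This imposes at most $s(2\delta D+1)$ linear conditions over $k$ on more than $\delta^2(\delta D+1)/2$ unknowns, so such an $F$ exists.

The polynomial $F(J(z))=F(J(z))-F(-J(y_r))$ lies in the ideal of $k[t]$ generated by $x_r$ and $x_r'$. Every zero of $x_r$ is multiple, so $x_r$ divides $(x_r')^2$, and hence divides $F(J(z))^2$. Thus
\[L\leq2\deg F(J(z))\leq4\delta D\]
whenever $F(J(z))\neq0$. The probability that $|I|<d/3$ is at most $\epsilon$, since $d$ is large. If $|I|\geq d/3$ then $F(J(z))=0$ with probability at most $\epsilon$, since $Q$ is scattered and $F$ was chosen independently of $z$. As $L\leq sD$ always, we obtain $\E L\leq4\delta D+2\epsilon sD$. Comparison with \eqref{eq:lower} bounds the sum by $32D/\delta+4\epsilon D\leq36\epsilon D$.
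\end{proof}

\begin{lemma}\label{lem:scattered}
Suppose that $Q$ is scattered, and let $S_0\subset k$ have at most $D/\epsilon$ elements. There is a set $S$ with $S_0\subset S\subset k$ and $|S|=O_\epsilon(D)$ such that
\[\E N_S(x+jh)=O(\epsilon D)\qquad(0\leq j\leq4).\]
\end{lemma}

\begin{proof}
Let $S$ consist of $S_0$ and every $v$ at which there is a heavy ball. The test function
\[\Psi(y)=D-\sum_{B\text{ heavy}}1_B(y)\]
has weight at most $D/\eta$, and $N_S(y)\leq\Psi(y)$ for non-zero $y\in\Lambda$. The event $x+jh=0$ has probability at most $2^{-d}$, and $\Psi(0)\geq-D/\eta$. So \eqref{eq:test} gives
\[\E N_S(x+jh)\leq\E\Psi(x+jh)+2^{-d}D/\eta\leq\E\Psi(x)+2\epsilon D.\]
By \eqref{eq:mass}, $\E\Psi(x)$ is the sum bounded in Lemma~\ref{lem:light}.
\end{proof}

\section{Confined cubes}\label{sec:confined}

Let $\Gamma$ be the group generated by $h_1,\ldots,h_d$. We first show that the curve containing a confined cube can be straightened by an additive change of coordinates.

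We shall work in a field $K_1=k(t^{1/r})$, where $r=1$ if $p=0$ and $r$ is a power of $p$ otherwise. Each $\ord_v$ extends uniquely to $K_1$, with values in $r^{-1}\mathbb{Z}$, and the product formula still holds. The \emph{height} of a non-zero $c\in K_1$ is
\[\sum_v\max(0,-\ord_vc)=\frac12\sum_v|\ord_vc|.\]
It is subadditive under sums and products, is unchanged by inversion, and does not increase on taking $p$th roots.

\begin{lemma}\label{lem:straighten}
Suppose that $Q$ is confined. For some $r=O_\epsilon(1)$ there is a polynomial automorphism $\Phi=(u,e)$ of the plane over $K_1$ such that
\begin{enumerate}
\item $\Phi$ and $\Phi^{-1}$ are additive and have degree $O_\epsilon(1)$;
\item $e(J(y))$ takes a single value $c_0$ for $y\in a+\Gamma$;
\item the non-zero elements among $c_0$ and the coefficients of $\Phi$ and $\Phi^{-1}$ have height $O_\epsilon(D)$.
\end{enumerate}
\end{lemma}

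\begin{proof}
Let $F$ be an irreducible polynomial of degree $n\leq\delta$ which vanishes on $J(Q)$. By B\'ezout's theorem, a polynomial of degree at most $n$ which vanishes at more than $\delta^2$ zeros of $F$ is a scalar multiple of $F$. We may assume that $2^{d-1}>\delta^2$. Thus $F$ is determined up to a scalar by the linear conditions that it vanish on $J(Q)$, and by Cramer's rule we may take its coefficients to be polynomials in $t$ of degree $O_\epsilon(D)$.

The polynomial $F(\xi+J(h_i))-F(\xi)$ has degree less than $n$ and vanishes at $2^{d-1}$ points of $J(Q)$, so it is zero. Hence $F$ is invariant under translation by $J(\Gamma)$. Put $e(\xi)=F(\xi+J(a))$. This is irreducible, is invariant under $J(\Gamma)$, and vanishes on $J(\Gamma)$. For each fixed $\xi$, the polynomial
\[\zeta\mapsto e(\xi+\zeta)-e(\xi)-e(\zeta)\]
has degree less than $n$ and vanishes on $J(\Gamma)$, so it too is zero. Therefore $e$ is additive. It follows that $F=e-c_0$ with $c_0=e(J(a))$. This gives (2), and shows that $c_0$ and the coefficients of $e$ are, up to sign, coefficients of $F$.

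If $e$ is linear, complete it to a pair of independent linear forms by taking $u$ to be one of the coordinates. Otherwise $0<p\leq\delta$ and $e(X,Y)=P(X)+R(Y)$, where $P$ and $R$ involve only exponents which are powers of $p$. We run the Euclidean algorithm. Suppose that $P$ and $R$ are both non-zero, say with $\deg P=p^\alpha\geq\deg R=p^\beta$. Substitute
\[Y\mapsto Y-cX^{p^{\alpha-\beta}},\]
where $c^{p^\beta}$ is the leading coefficient of $P$ divided by that of $R$. This lowers the degree of $P$ and leaves $R$ unchanged. After $O_\epsilon(1)$ such steps, with the roles of $X$ and $Y$ exchanged when necessary, we reach a polynomial in one variable. It is irreducible over $\overline K$, since the substitutions are automorphisms, so it is a scalar multiple of that variable.

Inverting the composite substitution, and then rescaling and perhaps exchanging the coordinates, gives $\Phi$. In both cases every coefficient of $\Phi$ and $\Phi^{-1}$ is obtained from those of $F$ by $O_\epsilon(1)$ field operations and extractions of $p$th roots, the latter only when $p\leq\delta$. This gives the bounds on $r$ and on the heights.
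\end{proof}

\begin{lemma}\label{lem:confined}
Suppose that $Q$ is confined, and let $S_0\subset k$ have at most $D/\epsilon$ elements. There is a set $S$ with $S_0\subset S\subset k$ and $|S|=O_\epsilon(D)$ such that
\[\E N_S(x+jh)\leq\E N_S(x)+O(\epsilon D)\qquad(0\leq j\leq4).\]
\end{lemma}

\begin{proof}
Take $\Phi$ and $c_0$ from Lemma~\ref{lem:straighten}. Let $\rho_v$ be the maximum of $|\ord_vc|$ over the non-zero elements $c$ listed in (3). Let $S$ consist of $S_0$ and all $v\in k$ with $\rho_v>0$, and put $S^*=S\cup\{\infty\}$. Since $\sum_v\rho_v=O_\epsilon(D)$ and $\rho_v\in r^{-1}\mathbb{Z}$, we have $|S|=O_\epsilon(D)$. Define an additive map $w:\Lambda\to K_1$ by
\[w(y)=\begin{cases}u(J(y))&\text{if }c_0=0,\\ e(J(y))&\text{if }c_0\neq0.\end{cases}\]
If $y$ is a non-zero element of $a+\Gamma$, then $\Phi(J(y))=(w(y),0)$ in the first case and $w(y)=c_0$ in the second. In both cases $w(y)\neq0$. We compare $w(y)$ with $y$ at each place, writing $\ord_v\xi$ for the smaller of the orders of the coordinates of a vector $\xi$.

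First let $v\notin S^*$. The maps $\Phi$ and $\Phi^{-1}$ have $v$-integral coefficients and no constant terms, so they preserve the order of a $v$-integral vector. If $c_0\neq0$ then it is a unit at $v$. In both cases, therefore,
\[\ord_vw(y)=\ord_v\Phi(J(y))=\ord_vJ(y).\]
The right-hand side is $\ord_vy-1$ if $p\nmid\ord_vy$, and is $\ord_vy$ otherwise. Summing over $v\notin S^*$ and applying the product formula to $w(y)/y$ gives
\begin{equation}\label{eq:identity}
N_S(y)=\sum_{v\in S^*}\big(\ord_vw(y)-\ord_vy\big).
\end{equation}

Now let $v\in S^*$. Put $\tau_v=\rho_v+1$ if $v\in S$, and $\tau_\infty=\rho_\infty+D$. Every vector in $J(\Lambda)$ has order at least $-\tau_v$. Looking at one monomial at a time, we see that $\Phi$ and $\Phi^{-1}$ each lower the order of a vector $\xi$ by at most $O_\epsilon(\tau_v)$, provided that $\ord_v\xi\geq-O_\epsilon(\tau_v)$. Applying this to $\Phi$ at $J(y)$ and to $\Phi^{-1}$ at $\Phi(J(y))$ gives
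\[\ord_v\Phi(J(y))=\ord_vJ(y)+O_\epsilon(\tau_v)=\ord_vy+O_\epsilon(\tau_v).\]
If $c_0=0$ the left-hand side is $\ord_vw(y)$. If $c_0\neq0$ it lies between $-O_\epsilon(\tau_v)$ and $\ord_vc_0$, so that it and $\ord_vw(y)$ are both $O_\epsilon(\tau_v)$. Hence there are numbers $\sigma_v=O_\epsilon(\tau_v)$ such that
\begin{equation}\label{eq:close}
|\ord_vw(y)-\ord_vy|\leq\sigma_v
\end{equation}
for all non-zero $y\in a+\Gamma$. We may also arrange that $\ord_vw(y)$ and $\ord_vy$ are at least $-\sigma_v$ throughout $\Lambda$. Note that $\sum_{v\in S^*}\sigma_v=O_\epsilon(D)$.

We now truncate \eqref{eq:identity}. For $y\in\Lambda$ put
\[\Psi(y)=\sum_{v\in S^*}\Big(\min\big(\ord_vw(y),\sigma_v/\epsilon\big)-\min\big(\ord_vy,\sigma_v/\epsilon\big)\Big).\]
As $w$ is additive, each set $\{y\in\Lambda:\ord_vw(y)\geq\lambda\}$ is a subgroup, and the same is true with $y$ in place of $w(y)$. Each minimum is therefore a test function of weight at most $\sigma_v(1+1/\epsilon)$. So $\Psi$ is a test function of weight $O_\epsilon(D)$.

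Let $y\in a+\Gamma$ be non-zero. By \eqref{eq:close}, truncation changes the term at $v$ in \eqref{eq:identity} by at most $\sigma_v$, and changes it only if $\ord_vy>\sigma_v(1/\epsilon-1)$. In that case $v\neq\infty$ and $\sigma_v\leq2\epsilon\ord_vy$. Summing over $v$ gives
\[|N_S(y)-\Psi(y)|\leq2\epsilon D.\]
This also holds for $y=0$, where both functions vanish. Since $x$ and $x+jh$ lie in $a+\Gamma$, the lemma follows from \eqref{eq:test}.
\end{proof}

\section{Counting zeros}\label{sec:zeros}

We can now show that on average $x+jh$ has hardly more zeros of the relevant kind than $x$.

\begin{lemma}\label{lem:transfer}
For $0\leq j\leq4$ we have $\E N(x+jh;h)\leq\E N(x;h)+O(\epsilon D)$.
\end{lemma}

\begin{proof}
Let $S_0$ be the set of $v\in k$ with $\Prob(h(v)=0)\geq\epsilon$. Each generator has at most $D$ zeros, so $|S_0|\leq D/\epsilon$. Take $S$ from Lemma~\ref{lem:scattered} or Lemma~\ref{lem:confined}, and put $y=x+jh$. We split $N(y;h)$ according to whether $v\in S$.

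A place $v\notin S$ contributes equally to $N(y;h)$ and $N_S(y)$ unless $h(v)=y(v)=0$, that is, unless $h(v)=x(v)=0$. By independence and \eqref{eq:mass}, the expected number of such places is at most
\[\sum_{v\notin S}\epsilon\,\nu(B_{v,1})\leq\epsilon D.\]

For $v\in S$, put $T=\lceil1/\epsilon\rceil$. If $y\neq0$ there are at most $\epsilon D$ places with $\ord_vy\geq T$. The other places in $S$ contribute exactly
\[\Psi(y)=\sum_{v\in S}\sum_{1\leq n<T}\theta(n-\ord_vh)\big(1_{B_{v,n}}(y)-1_{B_{v,n+1}}(y)\big),\]
where $\theta$ is the indicator function of the positive integers not divisible by $p$. This is a test function of weight at most $2T|S|=O_\epsilon(D)$, and $\Psi(0)=0$. We have shown that
\[\E N(x+jh;h)=\E N_S(x+jh)+\E\Psi(x+jh)+O(\epsilon D)\]
for each $j$, including $j=0$. The result follows from \eqref{eq:test} and the choice of $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cubes}]
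Suppose that the theorem fails, and let $Q$ be the cube given by Lemma~\ref{lem:select}. Put $H=D-\deg\gcd(x,h)$ as before, so that $H\leq D$ and
\[H=\sum_{v\in k}\max(0,\ord_vh-\ord_vx)\geq\sum_{v\in k:\ x(v)\neq0}\ord_vh.\]
For each $v$ we have $\Prob(x(v)\neq0)\geq1/2$. Indeed, if some $h_i(v)\neq0$ then $Q$ splits into pairs differing by $h_i$, and at most one member of each pair vanishes at $v$. If all $h_i(v)=0$ then $x(v)$ is independent of $x$, and it is non-zero because $Q$ is reduced. Hence $\E H\geq D/2$.

By \eqref{eq:wronskian} and Lemmata~\ref{lem:mason} and~\ref{lem:transfer},
\[3\,\E H-3\epsilon D\leq\sum_{j=0}^4\E N(x+jh;h)\leq\frac52\,\E H+O(\epsilon D).\]
Thus $D/4\leq\frac12\E H=O(\epsilon D)$, with an absolute implied constant. Since $D\geq1$, this is a contradiction when $\epsilon$ is a small enough absolute constant. The parameters $d_1$ and $d_0$ depend only on $\epsilon$, so they too are absolute.
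\end{proof}

The passage from cubes to sumsets is essentially that of Solymosi \cite{So}.

\begin{proof}[Proof of Theorem~\ref{thm:sums}]
Put $d=d_0$ and $\kappa=|A+A|/|A|$. Suppose for a contradiction that
\begin{equation}\label{eq:small}
(2\kappa)^{2^d}\leq\frac{|A|}{3^dM}.
\end{equation}
Starting from $A_0=A$, we choose $h_1,\ldots,h_d$ with distinct subset sums so that the sets $A_i=A_{i-1}\cap(A_{i-1}-h_i)$ satisfy
\[|A_i|\geq(2\kappa)^{1-2^i}|A|.\]
Suppose that $B=A_{i-1}$ has been found. The subset sums remain distinct provided that $h_i$ avoids the at most $3^d$ combinations of the earlier generators with coefficients in $\{-1,0,1\}$. By the Cauchy--Schwarz inequality,
\[\sum_g|B\cap(B-g)|^2=E(B)\geq\frac{|B|^4}{\kappa|A|}.\]
The forbidden values of $g$ contribute at most $3^d|B|^2$, and $\sum_g|B\cap(B-g)|=|B|^2$. So there is a permitted $h_i$ with
\[|A_i|\geq\frac{|B|^2}{\kappa|A|}-3^d\geq(2\kappa)^{1-2^i}|A|,\]
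where the last step uses \eqref{eq:small}.

It follows that $|A_d|>M$. But each $a\in A_d$ gives a cube $Q(a;h_1,\ldots,h_d)\subset A$, and Theorem~\ref{thm:cubes} then shows that $a\in k\cdot h_1$. This contradicts the hypothesis on $A$. Hence \eqref{eq:small} fails, and $\kappa\gg(|A|/M)^{c_1}$ with $c_1=2^{-d_0}$.

Finally, write $E(A)=|A|^3/L$. The Balog--Szemer\'edi--Gowers theorem \cite[Section 2.5]{TV} gives $A'\subset A$ with $|A'|\gg L^{-C}|A|$ and $|A'+A'|\ll L^C|A'|$, for an absolute constant $C$. Applying the bound just proved to $A'$ gives $L^C\gg(L^{-C}|A|/M)^{c_1}$, and so $L\gg(|A|/M)^c$ for an absolute $c\in(0,c_1]$. Since we may assume that $M\leq|A|$, both estimates hold with this $c$.
\end{proof}

\end{document}
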